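\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\g{{\mathfrak g}}
\def\K{{\mathcal K}}
\def\A{{\mathcal A}}
\def\cH{{\mathcal H}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\graph}{graph}

\title{Killing tensors on sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first integrals of a geodesic flow which are homogeneous polynomials of degree $d$ in the momenta are called Killing tensors. On a Riemannian $n$-manifold their number is bounded by the Delong--Takeuchi--Thompson formula. For a sub-Riemannian metric the Killing equation has real characteristics, and the classical proof of this bound breaks down. We show that the same bound nevertheless holds for every metric on every bracket generating distribution, and that for $d\geq 1$ it is attained only by Riemannian metrics. For the other metrics we determine the largest possible order of growth in $d$. As a consequence, a mechanical system whose kinetic energy is sub-Riemannian and not Riemannian has at most $2n-2$ independent first integrals rational in the momenta, whatever its potential and magnetic field. In particular, it is never maximally superintegrable. The number $2n-2$ is attained in every dimension $n\geq 3$.
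\end{abstract}

\maketitle

\section{Introduction}

How many conservation laws of a given degree in the momenta can a geodesic flow have? For a Riemannian metric on a connected manifold of dimension $n$ the answer was found by Delong \cite{Delong}, Takeuchi \cite{Takeuchi} and Thompson \cite{Thompson}. The space of Killing tensors of degree $d$ has dimension at most
\begin{equation}\label{DTT}
\kappa(n,d):=\frac{(n+d)!\,(n+d-1)!}{n!\,(n-1)!\,(d+1)!\,d!},
\end{equation}
and simply connected spaces of constant curvature attain this number. The reason is that the Killing equation is of finite type and its symbol is the same for all metrics, see also \cite{Wolf} and \cite{BCEG}. Kruglikov \cite{Kruglikov} has recently studied such bounds for relative Killing tensors, which occur as numerators and denominators of rational first integrals.

A sub-Riemannian metric is defined only on a bracket generating subbundle $D\subset TM$. It still has a geodesic flow on $T^*M$, and the polynomial integrals of such flows have been investigated for a long time. Taimanov \cite{Taimanov} analysed the Heisenberg group as a superintegrable system, and Montgomery, Shapiro and Stolin \cite{MSS} found a non-integrable Carnot group. Kruglikov, Vollmer and Lukes-Gerakopoulos \cite{KVL} used prolongation to exclude, in low degrees and on certain Carnot groups, additional integrals commuting with the known ones. They also noted that their integrable examples come with enough integrals for superintegrability, but not for maximal superintegrability. Jean, Maslovskaya and Zelenko \cite{JMZ} proved that a generic sub-Riemannian metric has no non-trivial quadratic integral besides its Hamiltonian.

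To our knowledge, two basic questions have remained open. What replaces (\ref{DTT}) for a general sub-Riemannian metric? And can a metric with $D\neq TM$ be maximally superintegrable, that is, have $2n-1$ independent polynomial integrals? The Riemannian argument does not apply, since every covector annihilating $D$ is characteristic for the Killing equation. One can bound solution spaces on such manifolds by counting derivatives with weights, as in the work of Morimoto \cite{Morimoto} and Neusser \cite{Neusser}, and we use this principle to pass to Carnot groups. However, metric Carnot groups depend on moduli and have arbitrary step, so there is no single flat model on which the dimension could be computed.

In this article we answer both questions. We prove that $\kappa(n,d)$ bounds the dimension of the space of (relative) Killing tensors of every smooth sub-Riemannian metric. If $D\neq TM$, the inequality is strict for $d\geq1$, and the dimension is at most $(d+1)^{2n-3}$, whereas $\kappa(n,d)$ grows like $d^{2n-2}$ (Theorem \ref{main}). It follows that there are at most $2n-2$ independent rational integrals, even in the presence of a potential and a magnetic field (Theorem \ref{super}). Both the exponent and the number of integrals drop by one for each additional rationally independent frequency of the Levi bracket, and in this refined form both are sharp.

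Having collected the necessary background in Section \ref{background}, we prove in Section \ref{algebra} an inequality for polynomials which have bounded degree along a one-parameter family of linear subspaces. In Section \ref{killing} we expand Killing tensors around a single geodesic and apply this inequality to the Jacobi curve of the geodesic. That step works for general analytic homogeneous Hamiltonians, including sub-Finsler and sub-Lorentzian ones. We finish with the applications to superintegrability and with the examples showing sharpness.

\section{Sub-Riemannian manifolds and their geodesic flows}\label{background}

In this section we fix our notation and state the two results from sub-Riemannian geometry that we need. A general reference is \cite{ABB}.

\subsection{Sub-Riemannian manifolds}

\begin{defin}
A \emph{sub-Riemannian manifold} $(M,D,g)$ is a connected smooth manifold $M$ of dimension $n\geq 2$ with a subbundle $D\subseteq TM$ and a positive definite bundle metric $g$ on $D$, such that the iterated Lie brackets of sections of $D$ span every tangent space.
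\end{defin}

Let $D^j_x\subseteq T_xM$ be the span of the brackets of length at most $j$. A point is called \emph{regular} if all the dimensions $\dim D^j_x$ are constant near it. The regular points form an open dense set.

For $\lambda\in T^*_xM$ annihilating $D_x$, the formula $\Omega_\lambda(X,Y)=\lambda([X,Y])$ defines a skew-symmetric form on $D_x$, a component of the Levi bracket. Using $g$ we regard it as an endomorphism. Its non-zero eigenvalues are of the form $\pm i\omega_j$ with $\omega_j>0$, and we call the $\omega_j$ the \emph{frequencies} of $\lambda$.

\begin{defin}
The \emph{frequency rank} $\rho(x)$ of a regular point $x$ is the maximum, over all such $\lambda$, of the dimension of the $\Q$-vector space spanned by the frequencies of $\lambda$.
\end{defin}

If $D=TM$, then $\rho(x)=0$. If $D\neq TM$, then $\rho(x)\geq 1$ at every regular point, since otherwise $D$ would be integrable near $x$.

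\subsection{The geodesic flow}

We write $\pi:T^*M\to M$ for the projection and use the Poisson bracket
$$\{F,G\}=\sum_j\big(\partial_{p_j}F\,\partial_{x_j}G-\partial_{x_j}F\,\partial_{p_j}G\big).$$
A vector field $X$ defines the function $h_X(p)=p(X)$ on $T^*M$, and $\{h_X,h_Y\}=h_{[X,Y]}$. The Hamiltonian of $(M,D,g)$ is
$$H=\tfrac12\sum_{i=1}^r h_{X_i}^2,$$
where $X_1,\dots,X_r$ is a local orthonormal frame of $D$. The local flow $\varphi_t$ of the vector field $\vec H=\{H,\cdot\}$ is the \emph{geodesic flow}, and $\exp_x$ is the restriction of $\pi\circ\varphi_1$ to $T^*_xM$.

The following theorem is due to Agrachev \cite{Agrachev}, who built on work of Rifford and Tr\'elat \cite{RT}; see also \cite[Chapter 11]{ABB}.

\begin{thm}\label{smoothpoints}
Every point $x$ of a sub-Riemannian manifold has a neighbourhood in which the points $\exp_x(p)$, with $p$ a regular point of the map $\exp_x$, are dense.
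\end{thm}

\subsection{Relative Killing tensors}

\begin{defin}
Let $L$ be a smooth function on $T^*M$ which is linear on the fibres. A \emph{relative Killing tensor} of degree $d$ with \emph{cofactor} $L$ is a smooth function $F$ on $T^*M$ which is a homogeneous polynomial of degree $d$ on each fibre and satisfies
\begin{equation}\label{Keq}
\{H,F\}=LF.
\end{equation}
We denote the space of these functions by $\K^L_d(M)$. For $L=0$ they are the \emph{Killing tensors}.
\end{defin}

Integrating (\ref{Keq}) gives, wherever $\varphi_t$ is defined,
\begin{equation}\label{transport}
F\circ\varphi_t=e_tF,\qquad e_t:=\exp\int_0^tL\circ\varphi_s\,ds>0.
\end{equation}
In particular, the quotient of two solutions with the same cofactor is a first integral.

\subsection{The nilpotent approximation}\label{nilp}

Let $x$ be a regular point. We use the following facts, see \cite{Bellaiche}. There are coordinates $x_1,\dots,x_n$ centred at $x$ and positive integers $w_1,\dots,w_n$ with these properties.
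\begin{itemize}
\item Give $x_j$ the weight $w_j$ and $\partial_{x_j}$ the weight $-w_j$. Then the Taylor series of $X_i$ is the sum of a polynomial vector field $\hat X_i$ of weight $-1$ and of terms of weight $\geq0$.
\item The fields $\hat X_1,\dots,\hat X_r$ are an orthonormal frame of a sub-Riemannian structure on $\R^n$. They generate a graded Lie algebra $\g=\g_{-1}\oplus\g_{-2}\oplus\cdots$, and $\hat X_i\mapsto X_i(x)$ extends to an isomorphism of $\g$ with the symbol algebra $\bigoplus_j D^j_x/D^{j-1}_x$.
\end{itemize}
This structure on $\R^n$ is the \emph{nilpotent approximation} at $x$. We denote its Hamiltonian by $\hat H$.

We give $p_j$ the weight $-w_j$. Then weights add under products and under Poisson brackets. The Taylor series of $H$ in the base variables is $\hat H$, which has weight $-2$, plus terms of higher weight. The polynomial $\tau=\sum_jw_jx_jp_j$ satisfies $\{\tau,F\}=wF$ whenever $F$ has weight $w$. Hence
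\begin{equation}\label{virial}
\{\hat H,\tau\}=2\hat H.
\end{equation}

\section{Polynomials of bounded degree along a curve of subspaces}\label{algebra}

This section contains the algebraic part of the argument. For $m\geq1$ and $d\geq0$ let $C(m,d)$ be the set of all $(\alpha,\beta)\in\N_0^m\times\N_0^m$ such that
\begin{equation}\label{chain}
\beta_1+\dots+\beta_k+\alpha_k+\dots+\alpha_m\leq d\qquad\text{for } k=1,\dots,m.
\end{equation}
Let $c_e(m,d)$ be the number of its elements with $|\alpha|+|\beta|=e$. The set $C(m,d)$ consists of the lattice points of a dilated chain polytope, and the bijection in the next proof is Stanley's transfer map \cite{Stanley}.

\begin{lem}\label{count}
The set $C(m,d)$ has $\kappa(m+1,d)$ elements.
\end{lem}

\begin{proof}
Put $b_k=\beta_1+\dots+\beta_k$ and $b_k'=d-(\alpha_k+\dots+\alpha_m)$. This identifies $C(m,d)$ with the set of pairs of non-decreasing integer sequences satisfying $0\leq b_k\leq b'_k\leq d$. These are the plane partitions in a $2\times m\times d$ box. By MacMahon's formula their number is
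$$\prod_{i=1}^2\prod_{j=1}^m\frac{i+j+d-1}{i+j-1}=\frac{(m+d)!}{m!\,d!}\cdot\frac{(m+d+1)!}{(m+1)!\,(d+1)!}=\kappa(m+1,d).$$
\end{proof}

\begin{prop}\label{scroll}
Let $V$ be a real vector space of dimension $2m$. Let $J(t)$, $|t|<\varepsilon$, be a real analytic curve of $m$-dimensional subspaces of $V$ with $J(t)\cap J(0)=0$ for $t\neq0$. Denote by $W_e$ the space of homogeneous polynomials $P$ of degree $e$ on $V$ such that
\begin{equation}\label{alongJ}
\partial_v^{\,d+1}P=0\qquad\text{for all } t \text{ and all } v\in J(t).
\end{equation}
Then $\dim W_e\leq c_e(m,d)$ for all $e$. In particular, $\sum_e\dim W_e\leq\kappa(m+1,d)$.
\end{prop}

\begin{proof}
Choose a complement to $J(0)$ and write $V=\R^m\oplus\R^m$. For small $t$ the subspace $J(t)$ is the graph of a matrix $S(t)$ with $S(0)=0$ and $\det S(t)\neq0$ for $t\neq0$. The Smith normal form over the ring of convergent power series gives
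$$S(t)=A(t)\Delta(t)B(t),\qquad \Delta(t)=\diag(t^{\mu_1},\dots,t^{\mu_m}),\qquad 1\leq\mu_1\leq\dots\leq\mu_m,$$
with $A$ and $B$ analytic and invertible. After changing the bases $e_1,\dots,e_m$ and $f_1,\dots,f_m$ of the two summands, we may assume $A(0)=B(0)=I$.

Fix $\eta$ with $0<\eta<1/(m\mu_m)$ and put
$$\sigma_i=1+(m-i)\eta,\qquad a_i=\sigma_i/\mu_i .$$
Then $a_1>a_2>\dots>a_m>m\eta$. For $0<s<1$ let $T_s=\diag(s^{-\sigma_1},\dots,s^{-\sigma_m})$ and $g_s=I\oplus T_s\in GL(V)$. We have
\begin{equation}\label{moved}
g_sJ(t)=\big(B(t)^{-1}\oplus T_sA(t)T_s^{-1}\big)\,\graph\big(T_s\Delta(t)\big).
\end{equation}

Now fix $k\in\{1,\dots,m\}$ and $c>0$, substitute $t=cs^{a_k}$, and let $s\to0$. The entries of $T_s(A(t)-I)T_s^{-1}$ are $O(s^{a_k-m\eta})$, so the first factor in (\ref{moved}) tends to the identity. The $i$-th diagonal entry of $T_s\Delta(t)$ is
$$c^{\mu_i}s^{\mu_i(a_k-a_i)}.$$
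It tends to infinity for $i<k$, equals $c^{\mu_k}$ for $i=k$, and tends to zero for $i>k$. Hence, in the Grassmannian of $V$,
\begin{equation}\label{limit}
\lim_{s\to0}g_sJ(cs^{a_k})=J_{k,c}:=\spa(f_1,\dots,f_{k-1},\;e_k+c^{\mu_k}f_k,\;e_{k+1},\dots,e_m).
\end{equation}
Note that the same family $g_s$ serves for all $k$ and $c$.

The space $W^s_e=\{P\circ g_s^{-1}:P\in W_e\}$ has the same dimension as $W_e$. Its elements are annihilated by $\partial_v^{\,d+1}$ for all $v\in g_sJ(t)$ and all $t$. By compactness of Grassmannians, $W_e^s$ converges along some sequence $s\to 0$ to a space $W^0_e$ of the same dimension. By (\ref{limit}) and continuity, every $P\in W^0_e$ satisfies $\partial_v^{\,d+1}P=0$ for all $v\in J_{k,c}$, all $k$ and all $c>0$.

For fixed $k$ the union of the spaces $J_{k,c}$ contains a non-empty open subset of
$$U_k=\spa(f_1,\dots,f_k,e_k,\dots,e_m).$$
Since $\partial_v^{\,d+1}P$ depends polynomially on $v$, all derivatives of $P$ of order $d+1$ along $U_k$ vanish. Let $x_i,y_i$ be the coordinates dual to $e_i,f_i$. Then every monomial $x^\alpha y^\beta$ occurring in $P$ satisfies (\ref{chain}). Therefore $\dim W^0_e\leq c_e(m,d)$. The last assertion follows from Lemma \ref{count}.
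\end{proof}

\begin{rem}
For $S(t)=tI$ the subspaces $J(t)$ are rulings of the Segre variety $\mathbb P^1\times\mathbb P^{m-1}$, and the union of the $\mathbb P(U_k)$ is its well known Gr\"obner degeneration, see \cite{Sturmfels}. The proof shows that every curve as in Proposition \ref{scroll}, however degenerate its velocity, has a limit containing this same union.
\end{rem}

\section{Bounds for Killing tensors and first integrals}\label{killing}

\subsection{The dimension of the space of Killing tensors}

Our main result reads as follows.

\begin{thm}\label{main}
Let $(M,D,g)$ be a sub-Riemannian manifold of dimension $n$, let $L$ be any cofactor and let $d\geq0$.
\begin{enumerate}
\item An element of $\K^L_d(M)$ is determined by the ordinary $d$-jet of its coefficients at any one point of $M$.
\item We have $\dim\K^L_d(M)\leq\kappa(n,d)$. If $D\neq TM$ and $d\geq1$, the inequality is strict.
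\item For every regular point $x$ we have
$$\dim\K^L_d(M)\leq(d+1)^{2n-2-\rho(x)}.$$
In particular, $\dim\K^L_d(M)\leq(d+1)^{2n-3}$ if $D\neq TM$.
\end{enumerate}
\end{thm}

The proof is divided into three steps.

\subsection*{1. Step -- The reduction to the nilpotent approximation}

We begin with part (1).

\begin{lem}\label{jet}
If the coefficients of $F\in\K^L_d(M)$ have vanishing $d$-jet at some point, then $F=0$.
\end{lem}

\begin{proof}
The set $Z\subseteq M$ where this $d$-jet vanishes is closed. Let $x\in Z$ and $y=\exp_x(p)$. As a function on $T^*M$, $F$ has vanishing $d$-jet at $p$. By (\ref{transport}) the same holds at $\varphi_1(p)$. So the restriction of $F$ to $T^*_yM$ is a polynomial of degree $d$ with vanishing $d$-jet at a point, and hence it is zero. By Theorem \ref{smoothpoints} such points $y$ are dense near $x$, so $F$ vanishes over a neighbourhood of $x$. Thus $Z$ is also open, and $Z=M$.
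\end{proof}

From now on we fix a regular point $x$ and use the notation of Section \ref{nilp}. Let $\hat L$ be the component of weight $-2$ in the Taylor series of $L$. Let $\hat\K$ be the space of polynomials $F$ on $T^*\R^n=\R^{2n}$ which are homogeneous of degree $d$ in $p$ and satisfy $\{\hat H,F\}=\hat LF$.

\begin{lem}\label{reduction}
We have $\dim\K^L_d(M)\leq\dim\hat\K$.
\end{lem}

\begin{proof}
Let $0\neq F\in\K^L_d(M)$. Its Taylor series in the base variables is non-zero by Lemma \ref{jet}. It is a sum of weighted homogeneous polynomials whose weights are bounded below. Let $\hat F$ be the non-zero component of lowest weight, say $w$.

All terms of $\{H,F\}$ have weight at least $w-2$, and the component of weight $w-2$ is $\{\hat H,\hat F\}$. If $L$ had a non-zero component of weight less than $-2$, then $LF$ would have one of weight less than $w-2$, contradicting (\ref{Keq}). Comparing the components of weight $w-2$ therefore gives $\hat F\in\hat\K$.

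So the filtration of $\K^L_d(M)$ by lowest weight is separated, and its associated graded space embeds into $\hat\K$.
\end{proof}

\subsection*{2. Step -- The expansion around a geodesic}

For a non-zero analytic germ $F$ at a point $z$ of a manifold, let $\ini_zF$ be the non-zero term of lowest degree in its Taylor series. This \emph{initial form} is a well defined homogeneous polynomial on the tangent space at $z$. It is natural under analytic diffeomorphisms, and $\ini_z(FG)=\ini_zF\cdot\ini_zG$.

The next result does not need the Hamiltonian to be quadratic or non-negative, so we state it in general. The curve $J(t)$ in its proof is the reduced Jacobi curve of the trajectory, see \cite{AZ}.

\begin{thm}\label{general}
Let $N$ be a connected real analytic manifold of dimension $n\geq2$. Let $H$ and $L$ be analytic functions on an open conic set $\mathcal O\subseteq T^*N\setminus0$, with $H$ positively homogeneous of degree two. Suppose that there are $z\in\mathcal O$ and $t_0>0$ such that the restriction of $\pi\circ\varphi_{t_0}$ to the fibre through $z$ is a local diffeomorphism at $z$.

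Let $\A$ be the space of analytic functions on $T^*N$ which are homogeneous polynomials of degree $d$ on the fibres and satisfy $\{H,F\}=LF$ on $\mathcal O$. Then $\dim\A\leq\kappa(n,d)$.
\end{thm}

\begin{proof}
Put $\tilde V=T_z(T^*N)$, and let $\tilde J(t)\subset\tilde V$ be the preimage under $T_z\varphi_t$ of the vertical subspace at $\varphi_t(z)$. This is an analytic curve of $n$-dimensional subspaces. By assumption $\tilde J(t_0)\cap\tilde J(0)=0$. By analyticity it follows that
\begin{equation}\label{transv}
\tilde V=\tilde J(0)\oplus\tilde J(t)\qquad\text{for all small } t\neq0.
\end{equation}

Let $E=\sum p_j\partial_{p_j}$ be the Euler field. Homogeneity gives $\varphi_t(cz)=c\,\varphi_{ct}(z)$. Differentiating at $c=1$ we obtain
$$T_z\varphi_t\big(E(z)-t\vec H(z)\big)=E(\varphi_t(z)).$$
So $E(z)-t\vec H(z)$ is a non-zero element of $\tilde J(t)$. By (\ref{transv}) it is not vertical for small $t\neq0$. Hence $\vec H(z)\notin\tilde J(0)$, and therefore $\vec H(z)\notin\tilde J(t)$ for all small $t$. It follows that $\Pi=\spa(E(z),\vec H(z))$ is a plane which meets each $\tilde J(t)$ in a line.

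Put $m=n-1$ and $V=\tilde V/\Pi$. Then $\dim V=2m$, and the images $J(t)\subset V$ of the $\tilde J(t)$ form an analytic curve of $m$-dimensional subspaces. By (\ref{transv}) we have $V=J(0)+J(t)$ for small $t\neq0$, and the sum is direct for dimensional reasons. Thus Proposition \ref{scroll} applies to $J(t)$.

Let $0\neq F\in\A$ and $P=\ini_zF$, and let $e$ be the degree of $P$. The terms of degree $e-1$ in the equations $\vec HF=LF$ and $EF=d\cdot F$ show that the derivatives of $P$ along $\Pi$ vanish. So $P$ is a polynomial on $V$.

In canonical coordinates near $\varphi_t(z)$, all derivatives of $F$ of order $d+1$ with respect to $p$ vanish. The same is then true of $\ini_{\varphi_t(z)}F$. By (\ref{transport}),
$$(\ini_{\varphi_t(z)}F)\circ T_z\varphi_t=e_t(z)\,P.$$
Hence $P$ satisfies (\ref{alongJ}), that is, $P\in W_e$.

Filter $\A$ by the order of vanishing at $z$, and identify the $e$-th graded piece with the space $\A_e$ of initial forms of degree $e$, together with zero. We have shown that $\A_e\subseteq W_e$. Therefore
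\begin{equation}\label{degreewise}
\dim\A=\sum_e\dim\A_e,\qquad\dim\A_e\leq c_e(m,d),
\end{equation}
and the claim follows from Lemma \ref{count}.
\end{proof}

By Theorem \ref{smoothpoints} the exponential map of the nilpotent approximation has a regular point $z$. Since regular points form an open set, we may take $z\neq0$. Hence Theorem \ref{general} applies to $\hat H$ and $\hat L$, and together with Lemma \ref{reduction} it yields
\begin{equation}\label{firstbound}
\dim\K^L_d(M)\leq\dim\hat\K\leq\kappa(n,d).
\end{equation}

\subsection*{3. Step -- The effect of the frequencies}

We write $\rho=\rho(x)$.

\begin{prop}\label{trdeg}
The field of rational functions $R$ on $\R^{2n}$ with $\{\hat H,R\}=0$ has transcendence degree at most $2n-1-\rho$ over $\R$.
\end{prop}

\begin{proof}
We first construct a special trajectory. Choose $\lambda$ having rationally independent frequencies $\omega_1,\dots,\omega_\rho$, and view it as an element of $\g_{-2}^*$. Consider covectors over the origin with $h_Y=\lambda(Y)$ for $Y\in\g_{-2}$ and $h_Y=0$ for $Y\in\g_{-j}$, $j\geq3$. Put $u_i=h_{\hat X_i}$. Along the flow of $\hat H$ we have
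$$\dot h_Y=\sum_iu_i\,h_{[\hat X_i,Y]}\qquad\text{for all } Y\in\g.$$
By descending induction on $j$, the functions $h_Y$ remain zero for $Y\in\g_{-j}$, $j\geq3$, and remain constant for $Y\in\g_{-2}$. So $u=(u_1,\dots,u_r)$ solves the linear system
$$\dot u_j=\sum_iu_i\,\Omega_\lambda(X_i,X_j).$$
We can therefore choose $u(0)\neq0$ and linear combinations $\ell_1,\dots,\ell_\rho$ of the $u_i$ such that $\ell_j=\cos\omega_jt$ along the resulting trajectory $z_*(t)$. By (\ref{virial}), $\tau$ is a non-constant affine function of $t$ along $z_*(t)$.

The functions $t,\cos\omega_1t,\dots,\cos\omega_\rho t$ are algebraically independent on any interval. Indeed, the functions $t,e^{i\omega_1t},\dots,e^{i\omega_\rho t}$ are algebraic over them, and their monomials are linearly independent because the $\omega_j$ are rationally independent. Hence the components of the polynomial map $\phi=(\tau,\ell_1,\dots,\ell_\rho)$ satisfy no non-trivial polynomial relation along $z_*(t)$.

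Now let $R=(R_1,\dots,R_k)$ be algebraically independent rational first integrals. We claim that they remain algebraically independent when the $\rho+1$ components of $\phi$ are added. This gives $k+\rho+1\leq2n$, as required.

Otherwise there is a finite relation $\sum_\gamma q_\gamma(R)\,\phi^\gamma=0$ with polynomials $q_\gamma$ which are not all zero. The points at which all $R_i$ are regular and some $q_\gamma(R)$ is non-zero are dense in $\R^{2n}$. Choose such points $z_\nu\to z_*(0)$. For large $\nu$ their trajectories $z_\nu(t)$ are defined on a common interval $I\ni0$ and converge there to $z_*(t)$. Since the $R_i$ are first integrals,
$$\sum_\gamma q_\gamma(R(z_\nu))\,\phi^\gamma(z_\nu(t))=0$$
for small $t$, and hence on all of $I$ by analyticity. We rescale the coefficient vectors $(q_\gamma(R(z_\nu)))_\gamma$ to length one and pass to a convergent subsequence. In the limit we obtain a non-trivial polynomial relation between the components of $\phi$ along $z_*(t)$. This is a contradiction.
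\end{proof}

To turn this into a bound for the dimension we count leading exponents, as in the theory of Newton--Okounkov bodies \cite{KK}.

\begin{proof}[End of the proof of Theorem \ref{main}]
We may assume $\hat\K\neq0$. We use the notation of the proof of Theorem \ref{general} for $\hat H$ and $\hat L$. Fix a small $t_1\neq0$ and choose a basis of $V$ made up of a basis of $J(0)$ and a basis of $J(t_1)$.

For $0\neq F\in\hat\K$ let $v(F)\in\N_0^{2m}$ be the lexicographically smallest exponent occurring in $\ini_zF$. By (\ref{alongJ}) this polynomial has degree at most $d$ in each variable. So the set $\Gamma$ of values of $v$ is contained in $\{0,\dots,d\}^{2m}$. By Gaussian elimination, $|\Gamma|=\dim\hat\K$. The map $v$ is defined in the same way on products of elements of $\hat\K$, and it turns products into sums.

Let $k$ be the dimension of the affine span of $\Gamma$. Choose $F_0,\dots,F_k\in\hat\K$ such that $v(F_0),\dots,v(F_k)$ are affinely independent. Distinct monomials of a fixed total degree in $F_0,\dots,F_k$ have distinct values of $v$, so they are linearly independent. Hence $F_1/F_0,\dots,F_k/F_0$ are algebraically independent rational first integrals of $\hat H$. They have degree zero in $p$, while $\hat H$ has degree two, so they remain independent when $\hat H$ is added. Proposition \ref{trdeg} now gives
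\begin{equation}\label{span}
k\leq 2n-2-\rho.
\end{equation}

An affine subspace of dimension $k$ projects injectively to some coordinate subspace of dimension $k$. Thus $|\Gamma|\leq(d+1)^k$. Together with Lemma \ref{reduction} this proves (3).

Finally, suppose that $d\geq1$ and $\dim\K^L_d(M)=\kappa(n,d)$. Then $\hat\K=\A$ by (\ref{firstbound}), and every inequality in (\ref{degreewise}) is an equality. Since $c_0(m,d)=1$ and $c_1(m,d)=2m$, all non-zero constants and all non-zero linear forms on $V$ occur as initial forms. So $\Gamma$ contains the origin and all unit vectors, and $k=2m=2n-2$. By (\ref{span}) we get $\rho=0$, which means that $D=TM$. With (\ref{firstbound}) this proves (2).
\end{proof}

\subsection{Applications to superintegrability}

By a \emph{mechanical system} on $(M,D,g)$ we mean a Hamiltonian
$$\cH=H+h_A+U,$$
where $A$ is an arbitrary smooth vector field and $U$ is an arbitrary smooth function on $M$. Locally this includes all magnetic fields and potentials. A \emph{rational integral} over an open subset of $M$ is a quotient $P/Q$ of smooth functions, polynomial of bounded degree on the fibres, such that $Q$ vanishes identically on no fibre and $Q\{\cH,P\}=P\{\cH,Q\}$. We call integrals \emph{independent} if their differentials are linearly independent at some point.

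\begin{thm}\label{super}
Suppose that the regular points $x$ with $\rho(x)\geq\rho$ are dense in $M$. Then over any open subset of $M$ a mechanical system has at most $2n-1-\rho$ independent rational integrals. In particular, if $D\neq TM$, it has at most $2n-2$, so it is not maximally superintegrable by polynomial or rational integrals.
\end{thm}

\begin{proof}
Let $R_i=P_i/Q_i$, $i=1,\dots,k$, be independent rational integrals. Let $M'$ be the projection to $M$ of the open set where they are defined and their differentials are linearly independent. They remain independent over every non-empty open subset of $M'$, so we are free to shrink $M'$.

We first arrange that $P_i$ and $Q_i$ are coprime on every fibre. Consider the bundle maps $(P,Q)\mapsto PQ_i-QP_i$ on pairs of polynomials of degree at most $j$, for all $j$ up to the degrees of $P_i$ and $Q_i$. After shrinking $M'$ they have constant rank. For the least $j$ with non-zero kernel, the kernel is a line bundle spanned in each fibre by the reduced numerator and denominator of $R_i$. We replace $(P_i,Q_i)$ by a local non-vanishing section of it. Shrinking again, we may assume that $M'$ is connected and that the fibre degree of each $Q_i$ is constant.

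By coprimality $Q_i$ divides $\{\cH,Q_i\}$ on each fibre. The quotient $\Lambda_i$ has degree at most one. It is smooth, because multiplication by $Q_i$ is an injective bundle map. Thus
$$\{\cH,Q_i\}=\Lambda_iQ_i,\qquad\{\cH,P_i\}=\Lambda_iP_i.$$
Put $\Lambda=\sum_i\Lambda_i$, and let $L$ be its homogeneous part of degree one. Let $c$ be the sum of the numbers $\max(\deg P_i,\deg Q_i)$. For $N\in\N$ let $\mathcal E_N$ be the space of smooth functions on $T^*M'$ which are polynomials of degree at most $cN$ on the fibres and satisfy $\{\cH,F\}=N\Lambda F$. It contains the products
$$\prod_{i=1}^kP_i^{\,a_i}Q_i^{\,N-a_i},\qquad0\leq a_i\leq N,$$
and these are linearly independent, since the $R_i$ are independent.

On the other hand, if $F\in\mathcal E_N$ has degree at most $d$, then its homogeneous part of degree $d$ lies in $\K^{NL}_d(M')$. The set $M'$ contains a regular point with $\rho(x)\geq\rho$. So Theorem \ref{main} (3), whose bound does not depend on the cofactor, gives
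$$(N+1)^k\leq\dim\mathcal E_N\leq\sum_{d=0}^{cN}(d+1)^{2n-2-\rho}\leq(cN+1)^{2n-1-\rho}.$$
Letting $N\to\infty$ we conclude that $k\leq2n-1-\rho$.
\end{proof}

\begin{rem}
The Euclidean Kepler problem and the isotropic oscillator have $2n-1$ independent polynomial integrals. An analogue of the Kepler problem on the Heisenberg group was studied by Montgomery and Shanbrom \cite{MS}. Theorem \ref{super} shows that no choice of potential reproduces this feature of the Euclidean problem, on the Heisenberg group or on any other sub-Riemannian manifold with $D\neq TM$.
\end{rem}

The bounds carry over to the symmetries of sub-Laplacians.

\begin{cor}
Let $\Delta$ be a scalar differential operator of order two on $M$ whose principal symbol is a non-zero constant multiple of $H$. The space of differential operators of order at most $d$ commuting with $\Delta$ has dimension at most $\sum_{j=0}^d\kappa(n,j)$. Its dimension is also at most $(d+1)^{2n-1-\rho(x)}$ for every regular point $x$.
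\end{cor}

\begin{proof}
If an operator of order $j$ commutes with $\Delta$, then its principal symbol Poisson commutes with $H$. Now filter by the order and apply Theorem \ref{main}.
\end{proof}

\subsection{Sharpness}

The bound $\kappa(n,d)$ is attained by Euclidean space. The following example shows that neither the exponent in Theorem \ref{main} (3) nor the number in Theorem \ref{super} can be lowered.

\begin{ex}
Let $k\geq1$, $l\geq0$ and $n=2k+1+l$. Let $\omega_1,\dots,\omega_k>0$ span a $\Q$-vector space of dimension $\rho$. On $\C^k\times\R\times\R^l$, with coordinates $\zeta_j=x_j+iy_j$, $w$ and $s_a$, take the orthonormal frame
$$X_j=\partial_{x_j}-\tfrac{\omega_j}2y_j\partial_w,\qquad Y_j=\partial_{y_j}+\tfrac{\omega_j}2x_j\partial_w,\qquad\partial_{s_a}.$$
Since $[X_j,Y_j]=\omega_j\partial_w$, the frequency rank is $\rho$ at every point. Put
$$u_j=h_{X_j}+ih_{Y_j},\qquad v_j=u_j-i\omega_jp_w\zeta_j,\qquad \tau=\sum_j(x_jp_{x_j}+y_jp_{y_j})+2wp_w+\sum_as_ap_{s_a}.$$
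Where $p_w\neq0$, the functions $u$, $v$, $p_w$, $\tau$, $s$ and $p_s$ are coordinates on the cotangent bundle. The geodesic flow is given by
$$\dot u_j=i\omega_jp_wu_j,\qquad\dot\tau=2H,\qquad\dot s_a=p_{s_a},$$
with $v$, $p_w$ and $p_s$ constant. Hence we have the following Killing tensors:
\begin{itemize}
\item the $2k+1+l$ functions $\operatorname{Re}v_j$, $\operatorname{Im}v_j$, $p_w$ and $p_{s_a}$, of degree one;
\item the $l$ functions $2Hs_a-\tau p_{s_a}$, of degree two;
\item the homogeneous real polynomials in $u,\bar u$ which are invariant under the closure of the group $\{\diag(e^{i\omega_1t},\dots,e^{i\omega_kt})\}$. This closure is a torus of dimension $\rho$ acting with generic orbits of dimension $\rho$, so there are $2k-\rho$ independent invariants.
\end{itemize}
Altogether these are $4k+1+2l-\rho=2n-1-\rho$ independent polynomial integrals. One of them, $p_w$, has degree one. Counting their monomials of degree $d$ therefore gives
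$$\dim\K^0_d\geq C\,d^{\,2n-2-\rho}$$
for some $C>0$ and all $d\geq1$. If $D\neq TM$, then necessarily $1\leq\rho\leq(n-1)/2$, and every such pair $(n,\rho)$ occurs in this example.
\end{ex}

\end{document}
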